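\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\begin{center}
{\Large\bf The supersymmetric holographic fractional topological insulator: existence, uniqueness and infrared fixed point}
\vskip 0.3in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ammon and Gutperle derived BPS equations for a probe D7 brane dual to a fractional topological insulator and studied them numerically. We reduce these equations to a single equation of Toda type. For every jump of the mass from a negative to a positive value, we prove that the resulting boundary value problem has exactly one solution and that it describes a smooth brane. This brane is not of the form $X_8(r,x_3)$ assumed previously, and we show that no regular solution of that form exists. Instead the brane folds over and ends in a warped $AdS_4\times S^4$ throat. The throat has a closed form and does not depend on the mass profile. It identifies the gapless surface of the insulator with a three dimensional $\mathcal N=2$ superconformal defect.
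\end{abstract}

\section{Introduction}

Probe branes in $AdS_5\times S^5$ describe strongly coupled matter for which both sides of the AdS/CFT correspondence are known explicitly \cite{KK}. One application to condensed matter physics is the fractional topological insulator of \cite{MQKZ}, where the electron splits into partons coupled to a deconfined gauge field. The real parton mass has opposite signs inside and outside the material, and gapless modes live on the surface in between.

Hoyos, Jensen and Karch \cite{HJK} modelled this system by a D7 brane whose transverse position $X_8$ changes sign across a plane (see also \cite{KMT,Rozali,Estes}). Ammon and Gutperle \cite{AG} showed that a world volume gauge field can restore four supercharges, and derived the BPS equations. Their scaling solution has the wrong asymptotics for an insulator and their perturbation series fails in the interior. The evidence for a supersymmetric insulator was therefore numerical.

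Exact supersymmetric embeddings with a varying mass have since been found in two other situations. Karch, Robinson and Uhlemann \cite{KRU} treated a constant mass on $AdS_4$. This is Weyl equivalent to a mass proportional to $1/x_3$ and leads to ordinary differential equations. In \cite{Capuozzo,RRR} the mass is a holomorphic function of two spatial coordinates, so its zeros have codimension two. Neither family contains a finite real mass that changes sign. To our knowledge it has remained open whether the supersymmetric insulator exists, whether it is unique, and what its surface theory is at low energies.

In this paper we answer these three questions within the symmetry ansatz of \cite{AG}. The solution exists for all masses $M_-<0<M_+$, it is unique under the boundary conditions stated below, and it flows to a superconformal defect. It differs qualitatively from the configuration sought in \cite{AG}, since $X_8$ is a multivalued function of $x_3$ in the interior. We determine the solution by a convergent construction with explicit upper and lower bounds. Only its ultraviolet and infrared limits are obtained in closed form.

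The paper is organized as follows. Section \ref{s2} reviews the BPS equations and writes them for an arbitrary parametrization of the brane. Section \ref{s3} rules out regular single valued solutions. In section \ref{s4} we reduce the BPS equations to one equation and derive a comparison principle for it. In section \ref{s5} we construct the solution, prove uniqueness and determine its geometry. Section \ref{s6} discusses open problems. The appendices contain the barrier calculations and the elliptic estimates.

\section{The supersymmetric D3/D7 interface}\label{s2}

We use the conventions of \cite{AG} and abbreviate $z=x_3$ and $X=X_8$. Subscripts $r,z,X,p$ denote derivatives. The brane lies at $X_9=0$, where the background metric is
\be
ds^2=\rho^2(-dt^2+dx_1^2+dx_2^2+dz^2)+\frac{dr^2+r^2d\Omega_3^2+dX^2}{\rho^2},\qquad \rho^2=r^2+X^2 .
\ee
Here $r^2=x_4^2+\dots+x_7^2$. (Our $\rho$ is the full radial coordinate.) The brane wraps $t,x_1,x_2$ and the three sphere, and carries the gauge field
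\be
A=\frac{f}{r^2}\,(x_5dx_4-x_4dx_5-x_7dx_6+x_6dx_7).
\ee
For functions $X(r,z)$ and $f(r,z)$ the BPS equations of \cite{AG} are
\be\label{bps}
f_z=rX_r,\qquad \frac{r^3X_z}{\rho^4}+(r^2f)_r-2fJ=0,\qquad J\equiv f_rX_z-f_zX_r .
\ee
An insulator corresponds to the boundary condition
\be\label{step}
X=M_\pm+O(r^{-2})\quad\text{for } r\to\infty,\ \pm z>0,\qquad M_-<0<M_+ .
\ee
The case considered in \cite{AG} is $M_\pm=\pm M_0$.

\subsection{Covariant form of the BPS equations}

A general configuration with these symmetries is an oriented surface in the space with coordinates $(r,z,X,f)$. We define the two forms
\begin{align}
\omega_0&=r^3dr\wedge dz-d(r^2f)\wedge dX-\rho^4\,d(f^2)\wedge dz,\nonumber\\
\omega_1&=r^{-1}df\wedge dr+dX\wedge dz,\label{forms}\\
\omega_2&=d(r^2f)\wedge dz-d(f^2)\wedge dX+r^3\rho^{-4}\,dr\wedge dX,\nonumber
\end{align}
and use the same symbols for their pulled back densities. Equations (\ref{bps}) state that $\omega_1=\omega_2=0$.

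The Born-Infeld density, which is $r^3\sqrt D$ in the notation of \cite{AG}, is given by
\be
\mathcal L^2=(r^4+4f^2\rho^4)\big(r^2+J^2+r^2X_r^2+f_z^2+r^2\rho^{-4}X_z^2+\rho^4f_r^2\big).
\ee
With $\alpha_1=r-J$ and $\alpha_2=r\rho^{-2}X_z+\rho^2f_r$ we have $\omega_0=r^2\alpha_1-2f\rho^2\alpha_2$ and $\rho^2\omega_2=r^2\alpha_2+2f\rho^2\alpha_1$. Since $r\omega_1=rX_r-f_z$, it follows that
\be\label{squares}
\mathcal L^2=\omega_0^2+\rho^4\omega_2^2+(r^4+4f^2\rho^4)\,r^2\omega_1^2 .
\ee
The $\kappa$-symmetry matrix was evaluated in \cite{AG} on the four spinors selected there. The result has the form $\mathcal L\,\Gamma\epsilon=(\omega_0+\dots)\epsilon$, where the dots are linear in $\omega_1$ and $\omega_2$. Both this relation and (\ref{squares}) are identities between densities, so they hold in every parametrization. An oriented surface therefore preserves the four supercharges if
\be\label{cov}
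\omega_1=\omega_2=0,\qquad \omega_0>0 .
\ee

Including the Wess-Zumino term, the energy density is $\mathcal L+\rho^4d(f^2)\wedge dz$. By (\ref{squares}) it is bounded below by the closed form $r^3dr\wedge dz-d(r^2f)\wedge dX$, with equality when (\ref{cov}) holds. This is a calibration bound in the sense of \cite{MS}. Since the ansatz is a consistent truncation \cite{AG}, surfaces obeying (\ref{cov}) solve the equations of motion.

We will need one consequence of (\ref{cov}) in regions where $(r,X)$ are coordinates. There $\omega_1=0$ reads $f_X=-rz_r$, and $\omega_2=0$ can then be rearranged as
\be\label{sign}
-(r^2f)_r\Big(z_X-\frac{2f}{r^2}\Big)=r^3z_r^2+\frac{4f^2}{r}+\frac{r^3}{\rho^4}>0 .
\ee
In particular $(r^2f)_r$, taken at fixed $X$, never vanishes.

\section{Absence of regular single valued solutions}\label{s3}

In this section we show that the parametrization $X(r,z)$ has to be given up. The obstruction is local and does not depend on the mass profile.

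\begin{quote}\it
Let $X,f$ be a $C^2$ solution of (\ref{bps}) for $0<r\le r_0$ and $z_1\le z\le z_2$. Suppose that $X$ extends continuously to $r=0$ with $X(0,z_1)<0<X(0,z_2)$, that $f$ is bounded, and that $f(r,z_1)=O(r)$. Then each of the following is impossible:

(a) $X_z$ is bounded and $|f|\le Cr$;

(b) $X_z>0$ for all $r>0$.
\end{quote}
Case (a) contains all solutions that are smooth at $r=0$. Case (b) covers monotonic walls, even if $X$ fails to be differentiable and $f$ is discontinuous at $r=X=0$.

Choose $m>0$ and decrease $r_0$ so that $X(r,z_1)<-m$ and $X(r,z_2)>m$. Let $\chi(r,X)=\chi_0(r/\ve,X/\ve)$ with $\ve$ small, where $\chi_0\geq0$ is a nonzero smooth function supported in $(1,2)\times(-1,1)$. Integrating $\chi\,\omega_2=0$ by parts gives
\be
\int\chi\,\frac{r^3}{\rho^4}\,dr\wedge dX=\int\big[-f^2\chi_rX_z+r^2f(\chi_r+\chi_XX_r)\big]dr\,dz .
\ee
By the first BPS equation the last term equals $\frac r2\chi_X(f^2)_z$. One more integration by parts yields
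\be
\int\chi\,\frac{r^3}{\rho^4}\,dr\,dX=-\int f^2\Big(\chi_r+\frac r2\chi_{XX}\Big)X_z\,dr\,dz+\int r^2f\chi_r\,dr\,dz .
\ee
On the left we used that $X$ runs from below $-m$ to above $m$ for each $r$. The left side is a positive constant times $\ve$, the last integral is $O(\ve^2)$, and $\chi_r+\frac r2\chi_{XX}=O(1/\ve)$. Hence there is a $C'>0$ such that, for all small $\ve$,
\be\label{obstr}
\int_{\ve<r<2\ve,\ |X|<\ve}f^2\,|X_z|\,dr\,dz\ \ge\ C'\ve^2 .
\ee
In case (a) the integral is $O(\ve^3)$, which is a contradiction.

In case (b), $(r,X)$ are coordinates for $|X|<m$. Since $r^2f\to0$ as $r\to0$, (\ref{sign}) shows that $f$ has a fixed sign there. The first BPS equation provides a potential $h(r,z)$ with $h_z=X$ and $rh_r=f$. It converges uniformly as $r\to0$, because $h(r,z_1)$ converges and $X$ is continuous. The same is then true of its Legendre transform
\be\label{legendre}
u(r,X)=\max_z\,[zX-h(r,z)],\qquad u_X=z,\qquad ru_r=-f .
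\ee
The integral in (\ref{obstr}) is therefore at most
\be
2\ve\,\sup|f|\int_{-\ve}^{\ve}|u(2\ve,X)-u(\ve,X)|\,dX=o(\ve^2),
\ee
which is again a contradiction.

It follows that the numerical surface of \cite{AG} cannot approximate a regular solution near $r=X=0$. This does not prevent it from being accurate at large $r$.

\section{Reduction to a single equation}\label{s4}

\subsection{Hodograph transformation}

We introduce
\be\label{Phi}
p=-r^2f,\qquad \sigma=\frac1{r^2},\qquad
\Phi(\sigma,p,X)=2p^2\sigma^2+\ln\frac{\sigma}{1+X^2\sigma}+\frac1{1+X^2\sigma}.
\ee
In the old variables $\Phi=2f^2-\ln\rho^2+r^2/\rho^2$. It is strictly increasing in $\sigma$,
\be\label{mono}
\Phi_\sigma=4p^2\sigma+\frac1{\sigma(1+X^2\sigma)^2}>0,
\ee
and the forms (\ref{forms}) become
\be
\omega_1=\tfrac12dp\wedge d\sigma+dX\wedge dz,\qquad \omega_2=-dp\wedge dz-\tfrac12d\Phi\wedge dX .
\ee

The functions $p$ and $X$ are local coordinates on any BPS surface, except at points where both are stationary. To see this, let $e\ne0$ be a tangent vector with $dp(e)=dX(e)=0$. Contracting it with $\omega_1$ and $\omega_2$ gives two linear relations between $dp$ and $dX$, with determinant $\frac14\Phi_\sigma\,d\sigma(e)^2+dz(e)^2>0$. Hence $dp=dX=0$ at that point.

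We now regard $\sigma$ and $z$ as functions of $(p,X)$, and write $\Phi[\sigma]=\Phi(\sigma(p,X),p,X)$. The BPS equations are
\be\label{zeq}
z_p=\tfrac12\sigma_X,\qquad z_X=-\tfrac12\partial_p\Phi[\sigma].
\ee
They determine $z$ up to a constant if and only if
\be\label{toda}
E[\sigma]\equiv\partial_X^2\sigma+\partial_p^2\Phi[\sigma]=0 .
\ee
From (\ref{zeq}) one finds $r^3dr-\rho^4d(f^2)=\rho^4(z_Xdp-\Phi_\sigma z_p\,dX)$, so that
\be
\omega_0=\big[1+\rho^4(z_X^2+\Phi_\sigma z_p^2)\big]\,dp\wedge dX .
\ee
Every positive solution of (\ref{toda}) thus obeys (\ref{cov}) everywhere, including on sheets where $dr\wedge dz$ has changed sign.

The scaling symmetry of \cite{HJK,AG} maps solutions to solutions by
\be\label{scale}
\sigma^{(\lambda)}(p,X)=\lambda^{-2}\sigma(p/\lambda^2,X/\lambda),\qquad z^{(\lambda)}(p,X)=\lambda^{-1}z(p/\lambda^2,X/\lambda).
\ee

\subsection{Boundary conditions}

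Near the AdS boundary $\Phi\approx\ln\sigma$, and (\ref{toda}) becomes the continuous Toda equation \cite{BF}. The leading perturbative solution of \cite{AG} is $X=M_0zr/\sqrt{1+z^2r^2}$ and $f=-M_0/(r\sqrt{1+z^2r^2})$. In the new variables it is the separable Toda solution $\sigma=(M_0^2-X^2)/p^2$, $z=X/p$, which is defined on a half strip.

Accordingly, we define a \emph{wall} to be a positive smooth solution of (\ref{toda}) on
\be
S=\{p>0,\ M_-<X<M_+\}
\ee
with the following properties.
\begin{itemize}
\item[(B1)] The gauge field $f=-p\sigma$ is bounded.
\item[(B2)] As $p\to0$, $\sigma\to\infty$ locally uniformly in $X$, and $f\to0$ for each $X\ne0$.
\item[(B3)] As $X\to M_\pm$, $\sigma\to0$ locally uniformly in $p$.
\item[(B4)] As $p\to\infty$, $z_X\to0$ locally uniformly in $X$.
\end{itemize}
Condition (B2) says that the three sphere shrinks at $p=0$ without a source for the gauge field. We call this line the axis. The value of $f$ at the Poincar\'e horizon $p=X=0$ is not prescribed. Condition (B3) fixes the two masses, and (B4) says that all intermediate masses occur at a single value of $z$.

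\subsection{A comparison principle}\label{s43}

Let $\sigma_1,\sigma_2$ be positive $C^2$ functions on a rectangle $(p_0,p_1)\times(X_1,X_2)$, with $E[\sigma_1]\ge E[\sigma_2]$ wherever $\sigma_1>\sigma_2$. Consider the positive parts
\be
\delta=(\sigma_1-\sigma_2)_+,\qquad \Delta=(\Phi[\sigma_1]-\Phi[\sigma_2])_+ .
\ee
We use an argument familiar from nonlinear diffusion \cite{Vazquez}. Kato's inequality \cite{Kato} states that $\partial^2w_+\ge 1_{\{w>0\}}\partial^2w$ in the sense of distributions. By (\ref{mono}), $\delta$ and $\Delta$ are positive on the same set, so $\partial_X^2\delta+\partial_p^2\Delta\ge0$. For every smooth $\chi(X)\ge0$ of compact support this gives
\be\label{kato}
\frac{d^2}{dp^2}\int\Delta\,\chi\,dX\ \ge\ -\int\delta\,\chi''\,dX .
\ee

Now assume that, locally uniformly in $p$, $\Delta$ is bounded and $\delta\to0$ as $X\to X_1,X_2$. Let $\varphi=\sin\frac{\pi(X-X_1)}{X_2-X_1}$. We take for $\chi$ the function $\varphi$, cut off in layers of width $\ve$ at the two ends. The integral of $|\chi''|$ over the layers stays bounded, so they do not contribute to (\ref{kato}) as $\ve\to0$. Since $\varphi''\le0$, the nonnegative function
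\be
N(p)=\int\Delta\,\varphi\,dX
\ee
is convex. This proves the comparison principle:
\begin{quote}\it
If $N\to0$ as $p\to p_0$ and as $p\to p_1$, then $\sigma_1\le\sigma_2$. For $p_1=\infty$ the second condition can be relaxed to $N=o(p)$.
\end{quote}

Two estimates will be used to check the hypotheses. Where $\sigma_1>\sigma_2$ we have
\begin{align}
\Delta&\le2p^2\sigma_1^2+\ln(\sigma_1/\sigma_2),\label{D1}\\
\Delta&\le2p^2\sigma_1^2+\ln\Big(1+\frac1{X^2\sigma_2}\Big).\label{D2}
\end{align}
The first follows by integrating (\ref{mono}). The second follows from
\be\label{kdef}
\Phi+\ln X^2=2p^2\sigma^2-k\Big(\frac1{X^2\sigma}\Big),\qquad 0\le k(x)\equiv\ln(1+x)-\frac x{1+x}\le\ln(1+x).
\ee

\section{Solutions of the BPS equations}\label{s5}

\subsection{A scale invariant solution}\label{s51}

Let $q=X/\rho$ and $v=z\rho$. We take $v$ to be a function of $q$ and set $f=zX-c=vq-c$ with $c$ constant. Then $f$ depends only on $X/r$, so $\omega_1=df\wedge(dr/r-dX/X)=0$. With $g=q-q^3/3$ and $Y=(1-q^2)f$ the three terms of $\omega_2$ give
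\be
\omega_2=d\rho\wedge(2Ydv+v\,dY+2fq\,df+dg)=d\rho\wedge\big[(1+v^2)\,dg+(3vg-2c)\,dv\big].
\ee
The equation $\omega_2=0$ is linear in $g(v)$, and its odd solution is
\be\label{star}
q-\frac{q^3}3=G(v)\equiv c\,\frac{v\sqrt{1+v^2}+\arcsinh v}{(1+v^2)^{3/2}} .
\ee
Since $\arcsinh v$ labels the $AdS_4$ slices of $AdS_5$, this solution belongs to the family of \cite{KRU}, and we claim no novelty for it. What we need are the properties of one compact branch.

Differentiation gives
\be
G'(v)=\frac{c\,W(v)}{(1+v^2)^{5/2}},\qquad W(v)=(2-v^2)\sqrt{1+v^2}-3v\arcsinh v .
\ee
For $v>0$ the function $W$ decreases strictly from $2$ to $-\infty$. From now on $c$ denotes its positive zero,
\be\label{cdef}
(2-c^2)\sqrt{1+c^2}=3c\arcsinh c,\qquad c\approx0.797 .
\ee
The relation $(1+v^2)G'=2c-3vG$ then gives $G(c)=2/3$ and $G''(c)=-2/(1+c^2)$. Hence (\ref{star}) defines an increasing bijection $v(q)$ from $[-1,1]$ to $[-c,c]$, which is smooth in the interior. Near $q=1$ we have $2/3-g\approx(1-q)^2$, and therefore $c-v\approx\sqrt{1+c^2}\,(1-q)$. It follows that $(c-vq)/(1-q^2)$ is continuous and positive on $[-1,1]$. We denote its minimum and maximum by $F_-$ and $F_+$.

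At $X=0$ we have $p=cr^2$. By (\ref{sign}), $p$ then increases with $r$ for every fixed $X$, and it runs from $0$ to $\infty$. The surface thus defines a solution $\sigma_*,z_*$ of (\ref{zeq}) on the half plane $p>0$. It is invariant under (\ref{scale}), $\sigma_*$ is even in $X$, and
\be\label{starbound}
p\sigma_*\le c,\qquad F_-\le p\sigma_*(1+X^2\sigma_*)\le F_+ .
\ee
By appendix \ref{aB2} the brane closes off smoothly at $q=\pm1$. Its induced metric is the warped product of $AdS_4$ and a four sphere,
\be\label{throat}
ds^2=(1+v^2)\,ds^2_{AdS_4}+\frac{dv^2}{1+v^2}+\frac{dq^2}{1-q^2}+(1-q^2)\,d\Omega_3^2 .
\ee

\subsection{Existence and uniqueness of the wall}\label{s52}

The main result of this paper is the following.
\begin{quote}\it
For all $M_-<0<M_+$ there is exactly one wall. It describes a smooth, properly embedded D7 brane with a smooth gauge field, which preserves four supercharges and obeys (\ref{step}).
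\end{quote}
Existence and uniqueness are proved here and the geometric statements in section \ref{s54}.

By (\ref{scale}) we may assume $\max(|M_-|,M_+)=1$. For an interval $I=(X_1,X_2)\subset(-1,1)$ of length $\ell$ let $B_I=(X-X_1)(X_2-X)$. For $I=(M_-,M_+)$ we write $B$. Appendix \ref{aA} verifies three families of barriers.
\begin{itemize}
\item[(S1)] $\sigma=\beta B_I/(p+a)^2$ has $E\ge0$ if $0<\beta<1$ and $a\ge\ell\sqrt{2/(1-\beta)}$.
\item[(S2)] $\sigma=\eta B/\sqrt p$ has $E\ge0$ for $p\le1$ if $0<\eta\le1/8$.
\item[(S3)] $\sigma=AB/(p-p_0)^2$ has $E\le0$ at all points with $p>p_0\ge0$ and $A\ge1+20p^2\sigma^2$.
\end{itemize}

\paragraph{Construction.} Define
\be
\sigma^-=\frac{B}{2(p+a_0)^2},\qquad \sigma^+=\min\Big(\sigma_*,\frac{A_0B}{p^2}\Big),\qquad A_0=1+20c^2 .
\ee
On $S$, (\ref{starbound}) implies $\sigma_*\ge\min\big(F_-/2p,\sqrt{F_-/2p}\,\big)$. We can therefore fix $a_0\ge4$ such that $\sigma^-\le\sigma^+$. We then fix $0<\eta\le\frac12(1+a_0)^{-2}$ such that $\eta B/\sqrt p\le\sigma^+$ for $p\le1$.

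Consider the rectangles $R_n=(1/n,n)\times(M_-+1/n,M_+-1/n)$. By appendix \ref{aB1}, (\ref{toda}) has a solution $\sigma_n$ on $R_n$ which equals $\sigma^+$ on the boundary and obeys $\sigma^-\le\sigma_n\le\sigma_*$. In particular $p\sigma_n\le c$. Wherever $\sigma_n>A_0B/p^2$, the latter function satisfies the condition in (S3), so comparison gives $\sigma_n\le\sigma^+$. Comparison with (S2) on the part of $R_n$ with $p<1$ gives $\sigma_n\ge\eta B/\sqrt p$ there.

These bounds are independent of $n$. The estimates of appendix \ref{aB} then bound all derivatives of $\sigma_n$ on compact sets. A subsequence converges to a smooth solution on $S$ with
\be\label{bounds}
\frac{B}{2(p+a_0)^2}\le\sigma\le\min\Big(\sigma_*,\frac{A_0B}{p^2}\Big),\qquad \sigma\ge\frac{\eta B}{\sqrt p}\quad\text{for }p\le1 .
\ee
Together with (\ref{starbound}) this establishes (B1), (B2) and (B3).

\paragraph{Sharp bounds.} Take for $\sigma_1$ any barrier (S1) with $I\subset(M_-,M_+)$, and let $\sigma_2=\sigma$. By (\ref{bounds}) and (\ref{D1}), $\Delta$ is bounded on $(0,\infty)\times I$. It tends to zero pointwise as $p\to0$. Hence
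\be\label{lower}
\sigma\ge\frac{\beta B_I}{(p+a)^2}\qquad\text{for }X\in I .
\ee
Next let $\sigma_1=\sigma$, and take for $\sigma_2$ the barrier (S3) with $p_0>0$ and $A=1+20A_0^2/p_0^2$. Since $p\sigma\le A_0/p_0$ for $p>p_0$, we have $E[\sigma_2]\le0$ wherever $\sigma>\sigma_2$. Again $\Delta$ is bounded, and it vanishes for $p$ near $p_0$. Hence
\be\label{upper}
\sigma\le\Big(1+\frac{20A_0^2}{p_0^2}\Big)\frac B{(p-p_0)^2}\qquad\text{for }p>p_0 .
\ee

Taking $\beta$ close to $1$ and $p_0$ large shows that $p^2\sigma/B\to1$ uniformly as $p\to\infty$. By appendix \ref{aB3} this relation may be differentiated, so $z_p=(B'+o(1))/2p^2$ and $z_X=O(1/p)$ uniformly in $X$. This proves (B4). It also shows that $z$ tends to a constant, which we set to zero. With $\bar M=(M_++M_-)/2$ we obtain
\be\label{UV}
\sigma=\frac{B}{p^2}\,\big(1+o(1)\big),\qquad z=\frac{X-\bar M+o(1)}p\qquad\text{as }p\to\infty .
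\ee

\paragraph{Uniqueness.} Let $\sigma$ and $\tilde\sigma$ be any two walls, and let $\lambda<1$. We compare $\sigma_1=\sigma^{(\lambda)}$ with $\sigma_2=\tilde\sigma$ on $(0,\infty)\times(\lambda M_-,\lambda M_+)$. The closure of this interval lies inside $(M_-,M_+)$, so by (B3) both $\delta$ and $\Delta$ vanish near its ends.

For small $p$ the right side of (\ref{D2}) is bounded by a constant plus $\ln(1+X^{-2})$, and it tends to zero for $X\ne0$. Here we used (B1) and (B2). Thus $N\to0$ as $p\to0$ by dominated convergence. For large $p$, (\ref{kdef}) gives $\Phi[\sigma_1]\le C-\ln X^2$, while (B4) and (\ref{zeq}) give $\Phi[\sigma_2]=o(p)$. Thus $N=o(p)$.

We conclude that $\sigma^{(\lambda)}\le\tilde\sigma$. Letting $\lambda\to1$ and exchanging the two walls shows that $\sigma=\tilde\sigma$. In particular the whole sequence $\sigma_n$ converges.

The case $\tilde\sigma=\sigma$ shows in addition that $\sigma^{(\lambda)}$ is nondecreasing in $\lambda$. Differentiating at $\lambda=1$ gives a monotonic quantity:
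\be\label{Q}
Q\equiv zX-f,\qquad Q_p=\tfrac12X\sigma_X+\sigma+p\sigma_p\le0 .
\ee

\subsection{The infrared throat}\label{s53}

The behavior at the Poincar\'e horizon can be determined without reference to the mass profile.
\begin{quote}\it
Let $\sigma$ be any positive smooth solution of (\ref{toda}) on $(0,p_1]\times(-m,m)$ that obeys (B1) and (B2). Then $\sigma^{(\lambda)}\to\sigma_*$ and $z^{(\lambda)}\to z_*$ as $\lambda\to\infty$, with all derivatives, on compact subsets of $p>0$.
\end{quote}

Fix a cutoff $\chi(X)\geq0$ supported in $(-m,m)$ and equal to one near $X=0$. Let
\be
K(p)=\int\big|\Phi[\sigma]-\Phi[\sigma_*]\big|\,\chi\,dX .
\ee
We apply (\ref{kato}) to both orderings of the pair $\sigma,\sigma_*$ and add the results. Since $|\sigma-\sigma_*|=O(1/p)$ by (B1), this gives $K''\ge-C/p$. As above, (\ref{D2}) shows that $K\to0$ as $p\to0$. Thus $K+Cp\ln p$ is convex and vanishes at $p=0$, and so $K=O(p|\ln p|)$. For fixed $p$ and $L$ it follows that, as $\lambda\to\infty$,
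\be\label{L1}
\int_{-L}^{L}\big|\Phi[\sigma^{(\lambda)}]-\Phi[\sigma_*]\big|\,dX\le\lambda K(p/\lambda^2)=O\Big(\frac{\ln\lambda}\lambda\Big).
\ee

To obtain smooth convergence we need two sided bounds. The upper bound $\sigma^{(\lambda)}\le C/p$ is (B1). For the lower bound we use
\be
\frac{L^2-X^2}{2(p+4L^2)^2},\qquad |X|<L,
\ee
which is a rescaled barrier (S1). If $L$ is less than some $L_0$, it lies below $\sigma$ at $p=p_1$ and for small $p$, and hence for all $p\le p_1$. It therefore lies below $\sigma^{(\lambda)}$ whenever $L<\lambda L_0$. By appendix \ref{aB} all derivatives of $\sigma^{(\lambda)}$ are then bounded on compact sets. By (\ref{L1}) the only possible limit is $\sigma_*$.

The gradient of $z^{(\lambda)}$ converges by (\ref{zeq}). Since $\sigma_*$ is even, we have $z_p(p,0)=\frac12\sigma_X(p,0)=o(p^{-3/2})$, and hence $z(p,0)=o(p^{-1/2})$. This means that $z^{(\lambda)}(1,0)\to0=z_*(1,0)$, which completes the proof.

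For the wall we have the stronger bounds $\sigma^{(\lambda_0)}\le\sigma^{(\lambda)}\le\sigma_*$ for $\lambda\ge\lambda_0$. By appendix \ref{aB2} the convergence then extends to the axis at $X\ne0$. In particular
\be\label{IR}
\lim_{p\to0}f(p,0)=-c,\qquad \lim_{X\to0}X\,z(0,X)=c,
\ee
with $c$ given by (\ref{cdef}) for all values of the masses.

\subsection{Geometry of the brane}\label{s54}

The map $(p,X)\mapsto(r,z,X)$ is an injective immersion. Indeed, $\sigma_p=z_p=0$ would imply $Q_p=\sigma>0$. Likewise, two points with equal $\sigma,z,X$ and $p_2>p_1$ would have $Q_2-Q_1=(p_2-p_1)\sigma>0$. Both possibilities contradict (\ref{Q}). It remains to examine the boundary of $S$.

\paragraph{The axis.} Near a point with $p=0$ and $X\neq0,M_\pm$, the quantity $p\sigma^2$ lies between two positive constants by (\ref{bounds}) and (\ref{starbound}). Appendix \ref{aB2} then shows that $z$ and $f/r^2$ are smooth functions of $(r^2,X)$. The three sphere closes off smoothly and the gauge field is regular.

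\paragraph{The edges.} By appendix \ref{aB3}, near $X=M_+$ we have $\sigma=(M_+-X)\,b(p,X)$, where $b>0$ and $z$ are smooth up to the edge. On the edge $z_p=-b/2$. For small $p$ we use (\ref{lower}) with $\beta=1/2$, $I=(M_+-\ell,M_+)$ and $a=2\ell$, and choose $\ell=p/2$. This gives
\be
b(p,M_+)\ge\frac1{16p}.
\ee
Hence $z(p,M_+)$ decreases strictly from $+\infty$ to $0$. In the same way $z(p,M_-)$ increases from $-\infty$ to $0$. The two edges thus cover the half lines $\pm z>0$ of the AdS boundary exactly once.

Let $p=P(z)$ be the inverse function. Using $(\sigma,z)$ as coordinates near the edges we find
\be
X=M_\pm+\frac{P'(z)}{2r^2}+O(r^{-4}),\qquad f=-\frac{P(z)}{r^2}+O(r^{-4}),\qquad \pm z>0 .
\ee
This is the boundary condition (\ref{step}). The non-normalizable mode $r^{-2}\ln r$ of $f$ is absent, so the dimension two operator is not sourced away from the interface. Its expectation value is proportional to $P(z)$. This function is positive and decreases to zero as $|z|$ grows. By (\ref{UV}) it behaves as $(M_+-M_-)/2|z|$ near the interface.

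\paragraph{The corners.} As $(p,X)\to(0,M_\pm)$ we have $|f|\le\sqrt{F_+p}/|X|\to0$. For any fixed $p'>0$, (\ref{Q}) gives
\be
\liminf Q\ \ge\ Q(p',M_\pm)=M_\pm\, z(p',M_\pm).
\ee
The right side diverges as $p'\to0$, and hence $z\to\pm\infty$. The corners are the regions far from the interface, where the brane approaches the flat embeddings $X=M_\pm$, $f=0$.

Finally, $r\to\infty$ as $p\to\infty$, and $\rho\to0$ as $(p,X)\to(0,0)$. Every end of the brane therefore leaves all compact subsets of the Poincar\'e patch, so the embedding is proper. This completes the proof of the statement in section \ref{s52}.

\paragraph{The fold.} By (\ref{UV}), $pQ\to\bar MX-M_+M_-$ as $p\to\infty$, and this limit is positive on $[M_-,M_+]$. By (\ref{Q}) we then have $Xz(0,X)=Q(0,X)>0$. For $0<X<M_+$ the function $z(0,X)$ is thus positive. It diverges at $X=M_+$, and by (\ref{IR}) also at $X=0$, so it has a positive minimum $z_{\rm min}$.

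For $0\le z<z_{\rm min}$ the three sphere does not shrink at any point of the brane. For each $z>z_{\rm min}$ it shrinks at no fewer than two values of $X$. At large $z$ one of them approaches $M_+$ and another behaves as $c/z$. The same holds for negative $z$. This fold is how the brane avoids the obstruction of section \ref{s3}.

\section{Discussion}\label{s6}

We have shown that the supersymmetric fractional topological insulator has a smooth holographic dual. It interpolates between the Toda solution (\ref{UV}) and the throat (\ref{throat}). The throat is invariant under $SO(2,3)$ and preserves four Poincar\'e supercharges, so the gapless surface modes flow to a three dimensional $\mathcal N=2$ superconformal defect.

In the model without supersymmetry, \cite{HJK} noted a non-analyticity at the zero of the mass and compared that region with the unstable $AdS_4\times S^4$ brane of \cite{DKS} (see \cite{KS} for versions stabilized by flux). In the present case the BPS equations themselves force a flux on the four sphere, of a size fixed by (\ref{cdef}). An analogous defect of codimension two appears at the zeros of a holomorphic mass \cite{Capuozzo}.

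Our results hold in the probe limit and within the ansatz of \cite{AG}, and uniqueness refers to solutions on $S$ obeying (B1)--(B4). Sections \ref{s3} and \ref{s53} do not depend on the mass profile, but we have proved existence only for a step. Whether the full interpolating solution has a closed form remains open.

A further reformulation may be useful for these questions. In terms of a local potential $u$ as in (\ref{legendre}), equation (\ref{sign}) reads
\be
\Big(u_{rr}+\frac{3u_r}r\Big)u_{XX}-u_{rX}^2+\frac{2u_r}r\Big(u_{rr}+\frac{u_r}r\Big)=\frac1{\rho^4}.
\ee
With $r^2=|w_1|^2+|w_2|^2$ and $X={\rm Re}\,w_3$, the left side is $16$ times the second elementary symmetric function of the eigenvalues of $\partial_i\partial_{\bar j}u$. It is thus a deformed Hermitian Yang-Mills equation \cite{CXY}, sourced by the D3 brane warp factor. This suggests an extension to less symmetric configurations. It would also be interesting to compute the fluctuation spectrum of (\ref{throat}), which determines the operator dimensions of the surface theory.

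\appendix

\section{Calculation of the barriers}\label{aA}

Let $\tau=\ln\sigma$ and $\xi=X^2\sigma$. From (\ref{mono}) we obtain
\be\label{Et}
E[\sigma]=\sigma_{XX}+\frac{\tau_{pp}}{(1+\xi)^2}-\frac{2\xi\,\tau_p^2}{(1+\xi)^3}+2\,\partial_p^2(p^2\sigma^2).
\ee
Throughout this appendix $|X|\le1$, $\ell\le2$ and $B_I\le\ell^2/4\le1$.

\paragraph{(S1).} Put $y=p+a$, so that $\tau_p=-2/y$, $\tau_{pp}=2/y^2$ and $\xi\le\ell^2/4a^2$. The two middle terms of (\ref{Et}) add up to
\be
\frac2{y^2}\,\frac{1-3\xi}{(1+\xi)^3}\ \ge\ \frac2{y^2}(1-6\xi).
\ee
With $x=p/y$ the last term is $2\beta^2B_I^2(2-16x+20x^2)/y^4$. The quadratic polynomial is at least $-6/5$, and $B_I^2\le\ell^2/4$. Hence
\be
E\ge\frac2{y^2}\Big(1-\beta-\frac{3\ell^2}{2a^2}-\frac{3\ell^2}{10a^2}\Big)\ge0 .
\ee

\paragraph{(S2).} Here $p^2\sigma^2$ is linear in $p$, $\tau_p=-1/2p$ and $\tau_{pp}=1/2p^2$. Therefore
\be
E=\frac1{\sqrt p}\Big(-2\eta+\frac1{2(\sqrt p+\eta X^2B)^3}\Big).
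\ee
For $p\le1$ this is nonnegative if $4\eta(1+\eta)^3\le1$, which holds for $\eta\le1/8$.

\paragraph{(S3).} Put $y=p-p_0\le p$. The middle terms of (\ref{Et}) are at most $2/y^2$. The function $\ln(p^2\sigma^2)$ has first derivative $2/p-4/y$, of modulus at most $4/y$, and second derivative at most $4/y^2$. Thus $\partial_p^2(p^2\sigma^2)\le20p^2\sigma^2/y^2$, and
\be
E\le\frac2{y^2}\,(1-A+20p^2\sigma^2).
\ee

\section{Elliptic estimates}\label{aB}

All equations in this appendix, including (\ref{toda}), have the form
\be\label{div}
\sum_i\partial_i\big[\mathcal A_i(w,x)\,\partial_iw+\mathcal B_i(w,x)\big]=0,
\ee
with smooth coefficients and $\mathcal A_i>0$. Suppose that a weak solution $w$ takes values in a compact interval on which these conditions hold. Then the equation is locally uniformly elliptic, and the De Giorgi-Nash theorem bounds a local H\"older norm of $w$ \cite[Theorem 8.24]{GT}. The coefficients are then H\"older continuous, so $w\in C^{1,\alpha}$ \cite[section 8.11]{GT}, and Schauder estimates bound all higher derivatives. These interior bounds depend only on the coefficients, the range of $w$ and the distance to the boundary.

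The same conclusion holds if $w$ is only known to be a smooth solution away from a linear subspace of codimension at least three. In that case there are cutoffs which remove the subspace and whose gradients tend to zero in $L^2$. Testing (\ref{div}) with $w$ times the square of a cutoff shows that $\nabla w\in L^2_{\rm loc}$. The same cutoffs then show that $w$ is a weak solution across the subspace.

We also use that a smooth rotationally invariant function of $\mathbf y\in\mathbb R^n$ is a smooth function of $|\mathbf y|^2$ \cite{Whitney}.

\subsection{The Dirichlet problem on a rectangle}\label{aB1}

On $\overline{R_n}$ the functions $\sigma^-$ and $\sigma_*$ take values in a compact subinterval of $(0,\infty)$. Outside this interval we modify $\Phi$ smoothly, so that for all real $\sigma$ the derivative $\Phi_\sigma$ lies between two positive constants and the explicit $p$ derivative of $\Phi$ is bounded.

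For $w\in L^2(R_n)$ we insert $w$ into the coefficients $\mathcal A_i,\mathcal B_i$ of the modified equation, and solve the resulting linear problem with the Lipschitz boundary data $\sigma^+$. The solution is bounded in $H^1$ independently of $w$, and depends continuously on $w$. Schauder's fixed point theorem \cite[section 11.1]{GT} therefore gives a weak solution $\sigma_n$. It is smooth in the interior and continuous up to the boundary \cite[Theorem 8.29]{GT}.

The comparison principle of section \ref{s43} uses only the monotonicity of $\Phi$, so it applies to the modified equation. It gives $\sigma^-\le\sigma_n\le\sigma_*$. Hence $\sigma_n$ stays in the range where $\Phi$ was not changed, and it solves (\ref{toda}).

\subsection{Regularity on the axis}\label{aB2}

For $X\ne0$ set $p=s^4$ and $\sigma=\mu/s^2$. Since $k(x)/x^2$ is smooth for $x\ge0$, (\ref{kdef}) shows that $\Psi=(\Phi+\ln X^2)/p$ is a smooth function of $(\mu,s^2,X)$ for $\mu>0$. Its derivative is
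\be
\Psi_\mu=4\mu+\frac1{\mu(s^2+X^2\mu)^2}>0 .
\ee
Using $\partial_p^2(p\Psi)=(\partial_s^2+5s^{-1}\partial_s)\Psi/16s^2$, equation (\ref{toda}) becomes
\be
16\,\mu_{XX}+\nabla_{\mathbf y}^2\Psi[\mu]=0,\qquad \mathbf y\in\mathbb R^6,\quad s=|\mathbf y| .
\ee
This has the form (\ref{div}), and the axis has codimension six. If $\mu^2=p\sigma^2$ lies between two positive constants, then $\mu$ is a smooth function of $(s^2,X)$ up to $s=0$, with uniform bounds.

Equations (\ref{zeq}) read $\partial_sz=2s\mu_X$ and $z_X=-\frac12(1+\frac s4\partial_s)\Psi[\mu]$, so $z$ is smooth in $(s^2,X)$ as well. Finally, $r^2=s^2/\mu$ can replace $s^2$ as a coordinate, and $f/r^2=-\mu^2$.

\subsection{Regularity at the AdS boundary}\label{aB3}

Near the edge $X=M_+$ set $x=M_+-X$ and $\sigma=x\,b$. The other edge is treated in the same way. The function $\hat\Psi=\Phi-\ln x$ is smooth in $(b,p,x)$ up to $x=0$, with
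\be
\hat\Psi_b=4p^2x^2b+\frac1{b(1+X^2xb)^2}>0 .
\ee
Moreover $\sigma_{XX}=x\,\partial_x^2b+2\partial_xb$ is the Laplacian of $b$ on $\mathbb R^4$ if $x=|\mathbf y|^2/4$. Equation (\ref{toda}) becomes
\be
\nabla_{\mathbf y}^2b+\partial_p^2\hat\Psi[b]=0,\qquad\mathbf y\in\mathbb R^4 .
\ee
By (\ref{bounds}), $b$ lies between two positive constants, locally in $p>0$. It is therefore smooth in $(p,x)$ up to the edge, and so is $z$ by (\ref{zeq}).

For large $p$ consider $\hat\sigma(p,X)=\Lambda^2\sigma(\Lambda p,X)$ on $1/2<p<2$. It solves (\ref{toda}) with $\Phi$ replaced by
\be
\ln\hat\sigma+\frac{2p^2\hat\sigma^2}{\Lambda^2}-\ln\Big(1+\frac{X^2\hat\sigma}{\Lambda^2}\Big)+\frac1{1+X^2\hat\sigma/\Lambda^2}.
\ee
The coefficients and the bounds (\ref{bounds}) are uniform in $\Lambda\ge1$, so the interior and edge estimates are uniform too. The convergence $\hat\sigma\to B/p^2$, which follows from (\ref{lower}) and (\ref{upper}), thus holds with all derivatives up to the edges. This gives $\sigma_X=(B'+o(1))/p^2$ and $\partial_p\Phi[\sigma]=O(1/p)$, as used in section \ref{s52}.

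\begin{thebibliography}{99}

\bibitem{KK} A.~Karch and E.~Katz, ``Adding flavor to AdS/CFT,'' JHEP {\bf 06} (2002) 043, hep-th/0205236.

\bibitem{MQKZ} J.~Maciejko, X.-L.~Qi, A.~Karch and S.-C.~Zhang, ``Fractional topological insulators in three dimensions,'' arXiv:1004.3628.

\bibitem{HJK} C.~Hoyos, K.~Jensen and A.~Karch, ``A holographic fractional topological insulator,'' Phys.\ Rev.\ D {\bf 82} (2010) 086001, arXiv:1007.3253.

\bibitem{KMT} A.~Karch, J.~Maciejko and T.~Takayanagi, ``Holographic fractional topological insulators in 2+1 and 1+1 dimensions,'' arXiv:1009.2991.

\bibitem{Rozali} M.~Rozali, ``Compressible matter at a holographic interface,'' arXiv:1210.0029.

\bibitem{Estes} J.~Estes, A.~O'Bannon, E.~Tsatis and T.~Wrase, ``Holographic Wilson loops, dielectric interfaces, and topological insulators,'' arXiv:1210.0534.

\bibitem{AG} M.~Ammon and M.~Gutperle, ``A supersymmetric holographic dual of a fractional topological insulator,'' Phys.\ Rev.\ D {\bf 86} (2012) 025018, arXiv:1204.2217.

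\bibitem{KRU} A.~Karch, B.~Robinson and C.~F.~Uhlemann, ``Supersymmetric D3/D7 for holographic flavors on curved space,'' arXiv:1508.06996.

\bibitem{Capuozzo} P.~Capuozzo, J.~Holden, A.~O'Bannon, J.~Ratcliffe, R.~Rodgers and B.~Suzzoni, ``Supersymmetric holomorphic masses in AdS/CFT with flavour,'' arXiv:2512.19688.

\bibitem{RRR} J.~Ratcliffe, R.~Rodgers and S.~Ryu, ``Holomorphic D-brane embeddings in D-brane backgrounds,'' arXiv:2602.06856.

\bibitem{MS} L.~Martucci and P.~Smyth, ``Supersymmetric D-branes and calibrations on general $\mathcal N=1$ backgrounds,'' hep-th/0507099.

\bibitem{BF} C.~P.~Boyer and J.~D.~Finley, ``Killing vectors in self-dual, Euclidean Einstein spaces,'' J.\ Math.\ Phys.\ {\bf 23} (1982) 1126.

\bibitem{Vazquez} J.~L.~V\'azquez, {\it The Porous Medium Equation}, Oxford University Press, 2007.

\bibitem{Kato} T.~Kato, ``Schr\"odinger operators with singular potentials,'' Israel J.\ Math.\ {\bf 13} (1972) 135.

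\bibitem{DKS} J.~L.~Davis, P.~Kraus and A.~Shah, ``Gravity dual of a quantum Hall plateau transition,'' JHEP {\bf 11} (2008) 020, arXiv:0809.1876.

\bibitem{KS} C.~Kristjansen and G.~W.~Semenoff, ``The D3-probe-D7 brane holographic fractional topological insulator,'' JHEP {\bf 10} (2016) 079, arXiv:1604.08548.

\bibitem{CXY} T.~C.~Collins, D.~Xie and S.-T.~Yau, ``The deformed Hermitian-Yang-Mills equation in geometry and physics,'' arXiv:1712.00893.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, 1983.

\bibitem{Whitney} H.~Whitney, ``Differentiable even functions,'' Duke Math.\ J.\ {\bf 10} (1943) 159.

\end{thebibliography}

\end{document}
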